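\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{condition}{Condition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\title{Optimal Contractive Drift Bounds for Expansive and Multidimensional Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Qu, Blanchet and Glynn proved that a non-expansive Markov chain with a contractive drift of order $b$ converges in Wasserstein distance at rate $n^{1-b}$. We extend their theorem to concave drifts of any shape, to chains whose expansion grows with time, and to contraction that acts on one direction at a time. For non-expansive chains, our coefficient is the smallest possible one at every $n$. When the mean expansion over $n$ steps is $O(n^a)$ with $0<a<b-1$, we obtain the rate $n^{a+1-b}$ and show that it is optimal. For heavy-tailed fluid networks with $N$ stations, we deduce a polynomial bound that is linear in $N$ and uniform in heavy traffic. For reflected Brownian motion under the Blanchet--Chen conditions, we reduce the relaxation time bound from $O(\log^2N)$ to the optimal $O(\log N)$.
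\end{abstract}

\section{Introduction}
Many Markov chains in queueing, optimization and simulation are generated by iterating a random map $f$. Such a chain forgets its initial state because trajectories driven by the same randomness approach one another. The trajectories may never meet, so the Wasserstein distance is a natural way to measure convergence.

\citet{QBG} reduced this kind of analysis to inequalities for the kernel $Kh(x)=\E Df(x)h(f(x))$, where $Df$ is the local Lipschitz constant. Their main theorem assumes
\begin{equation}\label{old_assumption}
KU\leq U\qquad\text{and}\qquad KV\leq V-U^{1/b}V^{1-1/b},\quad b>1,
\end{equation}
and concludes that
\begin{equation}\label{old_bound}
W_U(X_n,X_\infty)\leq\left[\prod_{k=1}^{\lceil b\rceil-1}\frac{b}{n+k}\cdot\frac{\lceil b\rceil-k}{b-k}\right]^{\frac{b-1}{\lceil b\rceil-1}}\E d_V(X_0,X_1).
\end{equation}
Here $d_U,d_V$ are the path metrics weighted by $U,V$, and $W_U$ is the Wasserstein distance with cost $d_U$. The second inequality in \eqref{old_assumption} is called a \emph{contractive drift} (CD).

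Three questions remain after this result. First, $KU\leq U$ forbids expansion in mean, even for one step, and one may ask how much expansion a CD can tolerate. Second, one may ask for the best bound that a given CD implies. Third, $Df$ records only the least contracted direction. As Remark 3 of \citet{QBG} points out, it therefore misses the contraction in a large network, whose stations empty at different times. This paper addresses all three questions.

\subsection{Main contributions}
\begin{enumerate}[label=\roman*)]
\item We replace \eqref{old_assumption} by $K^nU\leq\rho_nU$ and $KV\leq V-U\phi(V/U)$, with $\rho_n$ nondecreasing and $\phi$ concave, and prove an explicit bound (Theorem \ref{thm_main}). The kernel $K$ may act on points, on tangent directions, or on edges.
\item Under \eqref{old_assumption}, the coefficient in \eqref{old_bound} improves to $(1+n/(b-1))^{1-b}$ (Corollary \ref{cor_poly}). We also improve the exponent in the semi-exponential theorem of \citet{QBG} (Corollary \ref{cor_semi}).
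\item For $\rho_n\equiv1$, our coefficient is optimal for every $\phi$ and every $n$. For polynomial $\phi$ and $\rho_n$, its order is optimal (Theorem \ref{thm_sharp}).
\item For fluid networks with feedback and inputs having $b+1$ moments, we obtain a bound of order $Nt^{1-b}$ that is uniform in heavy traffic (Proposition \ref{prop_heavy}). For Brownian inputs, we obtain an exponential rate that does not depend on the dimension (Proposition \ref{prop_rbm}).
\end{enumerate}

\subsection{Related works}
The closest work is \citet{QBG}, from which we take the CD formulation, the induced metrics and the one-step factor $\E d_V(X_0,X_1)$. The geometric condition $KV\leq rV$ is due to \citet{Ste}, and \citet{QH} give a version for pairs of states. Backward iteration, which we use to construct $X_\infty$, is classical; see \citet{DF}.

Concave drift conditions were introduced by \citet{DFMS}. \citet{But} and \citet{DFM} used them for Wasserstein convergence, assuming a bounded metric and non-expansion. When $KU\leq U$, the kernel $h\mapsto K(Uh)/U$ is sub-Markov and our CD becomes a drift condition of their type for $V/U$. An extension of \eqref{old_bound} to general $\phi$ is thus to be expected. The exact coefficient and the expansive case come from a different argument (Lemma \ref{lem_key}).

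Checking contraction on edges is the path coupling idea of \citet{BD}. A directional CD is announced as work in progress by \citet{QBG}, and \citet{ZMM} use a directional kernel estimate to prove geometric convergence of stochastic gradient descent. We do not claim the directional viewpoint itself as new.

For reflected Brownian motion (RBM) in $\R_+^N$, \citet{BC} proved a relaxation time bound of $O(N^4\log^2N)$ under uniformity conditions. \citet{BB} improved it to $O(\log^2N)$, with exponential rate $c/\log(2N)$; this is the best bound we know of. \citet{BBr} obtained dimension-free subexponential rates for local statistics under other conditions. As in these papers, we follow a perturbation as it is routed through the network. We also use the monotonicity found by \citet{KW} and the comparison with normal reflection due to \citet{HW}.

Section \ref{sec_prelim} sets up the kernels. Section \ref{sec_main} states the bounds, Section \ref{sec_sharp} discusses their optimality, and Section \ref{sec_net} treats networks. Complete proofs are collected in Section \ref{sec_proofs}.

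\section{Preliminaries}\label{sec_prelim}
Let $(\X,d)$ be a complete separable metric space, and let $f$ be a jointly measurable random map of $\X$ into itself that is almost surely continuous. Let $f_1,f_2,\dots$ be iid copies of $f$, independent of $X_0$. We write $F_n=f_n\circ\dots\circ f_1$ and $X_n=F_n(X_0)$.

Let $E$ be a measurable space carrying a nonnegative kernel $K$. For $x,y\in\X$, let $\M(x,y)$ be a nonempty family of measures on $E$, each describing a path from $x$ to $y$. For measurable $h:E\to(0,\infty)$, put
$$d_h(x,y)=\inf_{m\in\M(x,y)}m(h).$$
We call $(E,K,\M)$ a \emph{lift} of $f$ if, whenever $d_h$ is Borel,
\begin{equation}\label{lift}
\E d_h(F_n(x),F_n(y))\leq m(K^nh),\qquad n\geq0,\quad m\in\M(x,y).
\end{equation}
There are three basic examples.

\emph{The scalar lift.} This is the setting of \citet{QBG}: $f$ is locally Lipschitz, and any two points are joined by a rectifiable curve. Take $E=\X$ and $Kh(x)=\E Df(x)h(f(x))$, and let $\M(x,y)$ consist of the arc length measures of curves from $x$ to $y$. Lemma 1 of that paper states that the line integral of $h$ along $f\circ\gamma$ is at most that of $Df\cdot h\circ f$ along $\gamma$. Applying it $n$ times and taking expectations gives \eqref{lift}.

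\emph{The directional lift.} Let $\X\subset\R^N$ be closed and convex, and let $f$ extend to a locally Lipschitz map on $\R^N$ with one-sided directional derivatives $f'(x;\xi)$. Take $E=\X\times S^{N-1}$ and
$$Kh(x,\xi)=\E\,|f'(x;\xi)|\,h\left(f(x),\frac{f'(x;\xi)}{|f'(x;\xi)|}\right),$$
where the integrand is zero if $f'(x;\xi)=0$. A unit-speed curve $\gamma$ is represented by the image of Lebesgue measure under $(\gamma,\dot\gamma)$. Since $f\circ\gamma$ is Lipschitz with derivative $f'(\gamma;\dot\gamma)$ almost everywhere, \eqref{lift} follows in the same way.

\emph{The edge lift.} Let $E\subset\X\times\X$ be a Borel set of edges, which may be traversed in either direction, such that any two points are joined by a finite path. Represent a path by the counting measure of its edges. For each $(x,y)\in E$, choose measurably a path from $f(x)$ to $f(y)$, and let $Kh(x,y)$ be the expected sum of $h$ along it. Conditioning on $f_1$ and using the triangle inequality for $d_h$, we find by induction that $\E d_h(F_n(x),F_n(y))\leq K^nh(x,y)$ on $E$. Summing along a path gives \eqref{lift}.

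From now on, we fix a lift and measurable functions $U,V:E\to(0,\infty)$ that satisfy the following.
\begin{assumption}\label{ass}
The function $d_V$ is finite. The function $d_U$ is a complete Borel metric, and $d_U\geq\epsilon d$ for some $\epsilon>0$.
\end{assumption}
In the scalar lift, the lower bound and completeness hold as soon as $\inf U>0$, because curves with summable $U$-lengths concatenate to a curve that has an endpoint. Finiteness and measurability are also implicit in \eqref{old_bound}. We write $W_U$ for the Wasserstein distance with cost $d_U$. If $d_V$ is not Borel, $\E d_V$ denotes an outer expectation.

\section{Main results}\label{sec_main}
A \emph{profile} is a concave function $\phi:[0,\infty)\to[0,\infty)$ such that $T(v)=v-\phi(v)$ takes both signs on $(0,\infty)$. A profile is necessarily nondecreasing. The convex function $T$ has a unique positive zero $v_1$, is negative on $(0,v_1)$, and is an increasing bijection from $[v_1,\infty)$ to $[0,\infty)$. Hence there are unique numbers $0=v_0<v_1<v_2<\cdots$ with
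$$v_{k+1}-\phi(v_{k+1})=v_k.$$
We put $w_k=v_{k+1}-v_k=\phi(v_{k+1})$.

\begin{condition}
We say that CD$(\phi)$ holds if $KV\leq V-U\phi(V/U)$ on $E$.
\end{condition}

\begin{theorem}\label{thm_main}
Suppose that CD$(\phi)$ holds and that $K^nU\leq\rho_nU$ for all $n\geq0$, where $(\rho_n)$ is nondecreasing. Suppose also that $\E d_V(X_0,X_1)<\infty$. Then the chain has exactly one stationary law, and a random variable $X_\infty$ with this law satisfies
\begin{equation}\label{main}
W_U(X_n,X_\infty)\leq\min\left\{\frac{\rho_n}{w_n},\ \sup_{m>n}\frac{\rho_n+\dots+\rho_{m-1}}{v_m}\right\}\E d_V(X_0,X_1),\qquad n\geq0.
\end{equation}
In addition, $W_U(X_n,X_\infty)=o(\rho_n/w_n)$.
\end{theorem}

\begin{proof}[Proof sketch of Theorem \ref{thm_main}]
The argument treats drift and expansion separately.
\begin{enumerate}[label=\roman*)]
\item Define $S_0=U$ and $S_{n+1}=\min(U,KS_n)$. Thus $S_n$ is the least expected size of a perturbation that may be stopped at any time up to $n$. This sequence decreases even if the chain is expansive.
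\item The CD alone implies $\sum_nw_nS_n\leq V$, by an induction that uses Jensen's inequality once per step.
\item After it is stopped, a perturbation can grow in mean by a factor of at most $\rho_n$. Hence $K^nU\leq\rho_nS_n$.
\item These two estimates bound $\sum_{k\geq n}K^kU$ by a multiple of $V$. Backward iteration then gives \eqref{main}.\qedhere
\end{enumerate}
\end{proof}

The polynomial CD in \eqref{old_assumption} corresponds to $\phi(v)=v^{1-1/b}$.
\begin{corollary}\label{cor_poly}
Suppose that $KV\leq V-U^{1/b}V^{1-1/b}$ with $b>1$, and that $\E d_V(X_0,X_1)<\infty$.
\begin{enumerate}[label=\roman*)]
\item If $KU\leq U$, then
$$W_U(X_n,X_\infty)\leq\Big(1+\frac{n}{b-1}\Big)^{1-b}\,\E d_V(X_0,X_1).$$
\item If $K^nU\leq C(1+n)^aU$ for all $n$, where $a\geq0$, then
$$W_U(X_n,X_\infty)\leq C(1+n)^a\Big(1+\frac nb\Big)^{1-b}\,\E d_V(X_0,X_1),$$
and $W_U(X_n,X_\infty)=o(n^{a+1-b})$.
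\end{enumerate}
\end{corollary}

Each factor of the product in \eqref{old_bound} exceeds $b/(n+b)\geq(b-1)/(n+b-1)$. Part i) therefore has a strictly smaller coefficient for every $n$ and $b$. The gain is unbounded as $b$ decreases to an integer $m\geq2$, where \eqref{old_bound} blows up.

Part ii) has no counterpart in \citet{QBG}. Polynomial expansion occurs, for example, in a cascade $f(x,y)=(g(x),\tilde g(x,y))$ in which $g$ and $\tilde g(x,\cdot)$ are $1$-Lipschitz and $\tilde g(\cdot,y)$ is $\Lambda$-Lipschitz. One step may expand, but $F_n$ is $(1+\Lambda n)$-Lipschitz, so the directional lift satisfies $K^n\one\leq1+\Lambda n$.

\begin{corollary}\label{cor_semi}
In Theorem \ref{thm_main}, replace CD$(\phi)$ by $V>U$ and $KV\leq V-\delta V/\log^\lambda(V/U)$, where $\delta,\lambda>0$. With $\eta=1/(1+\lambda)$,
$$W_U(X_n,X_\infty)=o\left(\rho_n\,n^{\lambda\eta}\exp\{-(\delta n/\eta)^\eta\}\right).$$
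\end{corollary}
Theorem 2 of \citet{QBG} covers the case $U\equiv1$, $\rho_n\equiv1$. Its exponent equals ours multiplied by $[(1+1/\lambda)^\lambda/e]^\eta<1$.

Affine profiles give geometric rates. If $r\in(0,1)$ and $T(v)=r(v-1)$, then $w_n=r^{-n}$. Under the integrability assumption of Theorem \ref{thm_main}, this yields
\begin{equation}\label{geometric}
KU\leq U,\quad KV\leq r(V-U)\quad\Longrightarrow\quad W_U(X_n,X_\infty)\leq r^n\,\E d_V(X_0,X_1).
\end{equation}

\section{Optimality of the bounds}\label{sec_sharp}
Extremal chains can be found on the real line, in the scalar lift.
\begin{theorem}\label{thm_sharp}
\begin{enumerate}[label=\roman*)]
\item For every profile $\phi$ and all integers $m>n\geq0$, there is a chain satisfying CD$(\phi)$ and $KU\leq U$ for which
$$W_U(X_n,X_\infty)=\frac{m-n}{v_m}\,\E d_V(X_0,X_1)\in(0,\infty).$$
\item Let $0<a<b-1$. There are constants $C,c>0$, depending only on $a$ and $b$, with the following property. For each $n\geq1$, some chain satisfies $KV\leq V-U^{1/b}V^{1-1/b}$, $K^jU\leq C(1+j)^aU$ for all $j\geq0$, and
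$$\infty>W_U(X_n,X_\infty)\geq c\,n^{a+1-b}\,\E d_V(X_0,X_1)>0.$$
\end{enumerate}
\end{theorem}
By part i), when $\rho_n\equiv1$ the best possible coefficient is exactly $\sup_{m>n}(m-n)/v_m$, the one given by \eqref{main}. By part ii), the loss of $n^a$ in Corollary \ref{cor_poly} is unavoidable. Letting $a\uparrow b-1$ also locates the threshold. Once $a\geq b-1$, there is no $\epsilon>0$ for which a coefficient $C'(C,a,b)\,n^{-\epsilon}$ is valid in general.

The polynomial CD also has a converse.
\begin{proposition}\label{prop_converse}
Let $b>1$. If $V=\big(\sum_{n\geq0}(K^nU)^{1/b}\big)^b$ is finite, then
\begin{equation}\label{root}
(KV)^{1/b}\leq V^{1/b}-U^{1/b}.
\end{equation}
Any $V$ that satisfies \eqref{root} also satisfies $KV\leq V-U^{1/b}V^{1-1/b}$.
\end{proposition}
Thus the CD of order $b$ has a solution whenever $K^nU=O(n^{-b'})$ pointwise for some $b'>b$. Conversely, if $(\rho_n)$ is bounded, this CD forces $K^nU=O(n^{-b})$ by \eqref{pointwise} below. For such chains, polynomial CDs identify the decay exponent of $K^nU$.

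\section{Application to stochastic fluid networks}\label{sec_net}
Consider $N$ stations with a substochastic routing matrix $Q$, and put $R=I-Q^\top$. The net input $Z$ is a c\`adl\`ag process in $\R^N$ with $Z(0)=0$, whose blocks $(Z(k+u)-Z(k))_{0\leq u\leq1}$, $k=0,1,\dots$, are iid. Random walks and L\'evy processes are examples. The coordinates of $Z$ may be arbitrarily dependent. The workload started from $x\in\R_+^N$ is
$$X^x(t)=x+Z(t)+RL^x(t)\geq0,$$
where $L^x_j$ is nondecreasing, starts at zero, and increases only when $X^x_j=0$. Inequalities between vectors are coordinatewise.

Let $\mu=\E Z(1)$ and $\bar Z(t)=Z(t)-\mu t$. We adopt the routing and stability conditions of \citet{BC}: for some $\kappa\geq1$, $\beta\in(0,1)$ and $\delta>0$,
\begin{equation}\label{BCcond}
(Q^\top)^n\one\leq\kappa(1-\beta)^n\one\quad(n\geq0),\qquad R^{-1}\mu\leq-\delta\one.
\end{equation}
We write $W_1$ for the Wasserstein distance with cost $\|x-y\|_1$.

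We use the edge lift whose edges are parallel to the coordinate axes. A perturbation at station $j$ is passed on according to $Q$ when that station empties, regardless of whether the others do. Accordingly, our function $V$ weights each workload by its relevance to station $j$ and to the stations downstream of it. No maximum over all $N$ stations appears.

\subsection{Heavy-tailed input}
\begin{proposition}\label{prop_heavy}
Assume \eqref{BCcond}. Suppose that, for some $b>1$ and $\sigma>0$,
\begin{equation}\label{moment}
\Big\|\sup_{u\leq k}|\bar Z_i(u)|\Big\|_{L^{b+1}}\leq\sigma\sqrt k,\qquad 1\leq i\leq N,\quad k=1,2,\dots.
\end{equation}
Let $s=\lceil(8b\kappa\sigma/(\beta^2\delta))^2\rceil$. Then the workload at integer times has a unique stationary law, and for all integers $t\geq0$,
$$W_1(X^0(t),X_\infty)\leq\frac{\kappa}{\beta}\Big(\frac{5b}{\beta}\Big)^bN\delta s\,\Big(1+\frac{\lfloor t/s\rfloor}{b-1}\Big)^{1-b}.$$
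\end{proposition}
By the Doob and Marcinkiewicz--Zygmund inequalities, the case $k=1$ of \eqref{moment} implies all the others, after multiplying $\sigma$ by a constant that depends only on $b$.

The factor $N$ is necessary, as independent stations show. For integer $b$, the exponent $b-1$ cannot be improved even when $N=1$, by Proposition 4 of \citet{QBG}. Finally, $\delta^2s$ stays bounded as $\delta\downarrow0$, so the resulting bound for $\delta X^0(\lceil t/\delta^2\rceil)$ is uniform in heavy traffic. Proposition 5 of \citet{QBG} gives such uniformity for a single queue whose increments have a lower tail with bounded mean residual life. Here that condition is replaced by a moment bound.

\subsection{Reflected Brownian motion}
\begin{proposition}\label{prop_rbm}
Assume \eqref{BCcond}, and let $Z$ be a Brownian motion with drift $\mu$ and $\operatorname{Var}Z_i(1)\leq\sigma^2$ for all $i$, where $\sigma>0$. Put $\nu=\beta\delta/\kappa$, $\alpha=\nu/\sigma^2$ and $s=2(\sigma/\nu)^2\log(12/\beta)$. Then the RBM has a unique stationary law, and for all $x\in\R_+^N$ and $t\geq0$,
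$$W_1(X^x(t),X_\infty)\leq\frac{180\kappa^2}{\beta^4}\,N\Big(\|x\|_\infty+\frac1\alpha\Big)e^{\alpha\|x\|_\infty}\Big(1-\frac\beta8\Big)^{\lfloor t/s\rfloor}.$$
Hence the relaxation time $\inf\{t:W_1(X^x(t),X_\infty)\leq1/2\}$ is $O(\log(2N)+\|x\|_\infty)$, with a constant that depends only on $\kappa,\beta,\delta,\sigma$. The order $\log N$ is attained.
\end{proposition}
These hypotheses follow from conditions (BC1)--(BC3) of \citet{BB}, under which they obtain $O(\log^2N)$. We do not need the covariance matrix to be nondegenerate.

\section{Proofs}\label{sec_proofs}
\subsection{Proofs for Section \ref{sec_main}}
\begin{lemma}\label{lem_key}
Assume CD$(\phi)$, and define $S_0=U$ and $S_{n+1}=\min(U,KS_n)$. Then $S_n$ is nonincreasing in $n$, and $\sum_{n\geq0}w_nS_n\leq V$.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lem_key}]
We have $S_1\leq S_0$, and the map $h\mapsto\min(U,Kh)$ preserves order. This proves monotonicity. Since $T(V/U)\geq KV/U\geq0$, we also have $V/U\geq v_1$.

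Let $Y_k=\sum_{n<k}w_nS_n$, so that $Y_0=0$. Suppose that $Y_k\leq V$ on all of $E$. Fix a point of $E$, at which the functions below are evaluated. By monotonicity, there is a random variable $\zeta\in\{1,\dots,k+1\}$ with $\PP(\zeta>n)=S_n/U$ for $0\leq n\leq k$. Because $v_m=w_0+\dots+w_{m-1}$,
$$\E v_\zeta=\frac{Y_{k+1}}{U},\qquad\E v_{\zeta-1}=\frac1U\sum_{n<k}w_nS_{n+1}\leq\frac{KY_k}{U}.$$
The convexity of $T$, the induction hypothesis and CD$(\phi)$ give
$$T(Y_{k+1}/U)\leq\E T(v_\zeta)=\E v_{\zeta-1}\leq\frac{KV}{U}\leq T(V/U).$$
Both $Y_{k+1}/U$ and $V/U$ lie in $[v_1,\infty)$, where $T$ is strictly increasing. Hence $Y_{k+1}\leq V$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Note that $\rho_0\geq1$. If $K^nU\leq\rho_nS_n$, then $K^{n+1}U$ is bounded both by $\rho_{n+1}U$ and by $\rho_nKS_n$, and hence by $\rho_{n+1}S_{n+1}$. This induction and Lemma \ref{lem_key} give
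\begin{equation}\label{pointwise}
K^nU\leq\rho_nS_n,\qquad S_n\leq\min(U,V/v_{n+1}).
\end{equation}

Let $G_n=\sum_{k\geq n}K^kU$ and $\Phi=U\phi(V/U)$. Iterating $\Phi+KV\leq V$ gives $\sum_jK^j\Phi\leq V$. Since $\phi$ is concave, nonnegative and nondecreasing, $\phi(v)\geq w_n\min(1,v/v_{n+1})$. Thus $w_nS_n\leq\Phi$ by \eqref{pointwise}, and
\begin{equation}\label{tail}
\frac{w_n}{\rho_n}G_n\leq\sum_{j\geq0}K^j(w_nS_n)\leq\sum_{j\geq0}K^j\Phi\leq V.
\end{equation}
By Lemma \ref{lem_key}, $w_nS_n\to0$ pointwise. Dominated convergence in \eqref{tail} then shows that $(w_n/\rho_n)G_n\to0$ pointwise.

Since $w_n\geq w_0>0$, we also have $S_n\downarrow0$. Substituting $S_k=\sum_{m>k}(S_{m-1}-S_m)$ yields
$$G_n\leq\sum_{m>n}(\rho_n+\dots+\rho_{m-1})(S_{m-1}-S_m),\qquad\sum_{m\geq1}v_m(S_{m-1}-S_m)=\sum_{k\geq0}w_kS_k\leq V.$$
Together with \eqref{tail}, this proves $G_n\leq c_nV$, where $c_n$ is the minimum in \eqref{main}.

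Now put $D_n(x,y)=\sum_{k\geq n}\E d_U(F_k(x),F_k(y))$. By \eqref{lift}, $D_n(x,y)\leq m(G_n)$ for every $m\in\M(x,y)$, so $D_n\leq c_nd_V$. Choosing $m$ with $m(V)<\infty$ and using dominated convergence, we get $(w_n/\rho_n)D_n\to0$ pointwise. One more application of dominated convergence gives
\begin{equation}\label{Dn}
\E D_n(X_0,X_1)\leq c_n\E d_V(X_0,X_1),\qquad\E D_n(X_0,X_1)=o(\rho_n/w_n).
\end{equation}

Let $\bar F_k=f_1\circ\dots\circ f_k$ and $\bar X_k=\bar F_k(X_0)$. The map $\bar F_k$ has the law of $F_k$ and is independent of $(X_0,f_{k+1}(X_0))$. Therefore
$$\sum_{k\geq n}\E d_U(\bar X_k,\bar X_{k+1})=\E D_n(X_0,X_1)<\infty.$$
By Assumption \ref{ass}, $\bar X_k$ converges almost surely, in $d_U$ and in $d$, to a limit $X_\infty$. Moreover,
$$W_U(X_n,X_\infty)\leq\E d_U(\bar X_n,X_\infty)\leq\E D_n(X_0,X_1),$$
so \eqref{Dn} gives both bounds.

The chain is Feller because $f$ is continuous, so the weak limit of its marginal laws is stationary. Finally, $D_0(x,y)<\infty$ implies that $d(F_n(x),F_n(y))\to0$ in probability for all $x,y$. Drawing $x$ and $y$ from two stationary laws shows that these laws agree on bounded Lipschitz functions, and hence coincide.
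\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_poly}]
For $\phi(v)=v^{1-1/b}$, we have $v_1=1$. With $u_k=v_k^{1/b}$,
$$u_k=u_{k+1}(1-1/u_{k+1})^{1/b}\leq u_{k+1}-1/b.$$
Hence $v_m\geq((m+b-1)/b)^b$ for $m\geq1$, and $w_n=u_{n+1}^{b-1}\geq(1+n/b)^{b-1}$. This proves ii). For i), take $\rho_n\equiv1$ and $n'=n+b-1$. Then
$$\sup_{m>n}\frac{m-n}{v_m}\leq\sup_{t>n'}\frac{b^b(t-n')}{t^b}=\Big(\frac{b-1}{n'}\Big)^{b-1},$$
the supremum being attained at $t=bn'/(b-1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_semi}]
The function $\psi(v)=\delta v/\log^\lambda v$ is convex on $(1,e^{1+\lambda}]$ and concave afterwards. Its tangent at $e^{1+\lambda}$ has positive slope and positive intercept. Let $\phi$ equal this tangent on $[0,e^{1+\lambda}]$ and $\psi$ afterwards. Then $\phi$ is a profile and $\phi\leq\psi$ on $(1,\infty)$, so CD$(\phi)$ holds.

Since $\phi$ is nondecreasing, $\int_{v_k}^{v_{k+1}}du/\phi(u)\geq1$. Summing over $1\leq k\leq n$ gives
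$$(\eta/\delta)\log^{1+\lambda}v_{n+1}\geq n-O(1),$$
and so $\log v_{n+1}\geq(\delta n/\eta)^\eta-o(1)$. It follows that $w_n=\phi(v_{n+1})\geq cn^{-\lambda\eta}\exp\{(\delta n/\eta)^\eta\}$ for some $c>0$ and all large $n$. Now apply Theorem \ref{thm_main}.
\end{proof}

\subsection{Proofs for Section \ref{sec_sharp}}
\begin{proof}[Proof of Theorem \ref{thm_sharp}]
For i), take $\X=[0,\infty)$, $f(x)=(x-1)_+$, $U\equiv1$ and $V(x)=v_{\lfloor x\rfloor+1}$. Then $Df(x)=1_{\{x\geq1\}}$, so $KU\leq U$ and $KV(x)=v_{\lfloor x\rfloor}=T(V(x))$. From $X_0=m$, we have $X_n=m-n$, $X_\infty=0$ and $d_V(X_0,X_1)=v_m$.

For ii), we construct a chain on a lattice and then interpolate it. The constants $C_1,c,c'$ below depend only on $a$ and $b$. Put $\theta=b-1-a$ and $\gamma=\theta/b$. Let $\ell\geq1$ be the least integer with $2^{\ell(b-1)/a}\geq2n$, and let $J_i=2^{i+\ell\theta/a}$ for $i\geq0$. Then
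\begin{equation}\label{scales}
2n\leq J_\ell\leq2^{1+(b-1)/a}n,\qquad J_0^a=2^{\ell\theta},\qquad J_0^{b-1}=J_\ell^\theta.
\end{equation}

\emph{The lattice chain.} Let $g(0)=0$. Independently for $1\leq i\leq\ell$, let $g(i)=i-1$ with probability $1/J_i$, and $g(i)=i$ otherwise. The map $g$ is nondecreasing. Define a matrix on $\{1,\dots,\ell\}$ by $P(i,k)=\PP(g(i-1)<k\leq g(i))$. Its nonzero entries are
$$P(i,i)=1-1/J_i,\qquad P(i,i-1)=1/J_{i-1}\quad(i\geq2).$$
With $D=2/(1-2^{-\gamma})$, set
$$\Delta_i=2^{-\gamma(i-1)}+2^{-\gamma(\ell-i)},\qquad V_i=J_i(\Delta_1+\dots+\Delta_i),\qquad U_i=(\Delta_i/2)^b(DJ_i)^{1-b}.$$
Then $V_i\leq DJ_i$, and
\begin{equation}\label{latticeCD}
PV=V-\Delta,\qquad U^{1/b}V^{1-1/b}\leq\Delta/2.
\end{equation}

\emph{Its expansion.} The transpose of $P$ drives a chain that steps from $k$ to $k+1$ with probability $1/J_k$ and is killed on leaving $\ell$. For this chain to climb from $i-r$ to $i$ by time $j$, each of $r$ independent holding times must be at most $j$. Hence
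$$P^j(i,i-r)\leq\prod_{k=1}^r\min(1,j/J_k),\qquad0\leq r<i.$$
The ratio $\Delta_{i-r}/\Delta_i$ is at most $2^{\gamma r}$, and also at most $2^{1+\gamma(\ell-r)}$. By \eqref{scales},
$$U_{i-r}/U_i=2^{r(b-1)}(\Delta_{i-r}/\Delta_i)^b\leq\min\{4^{rb},\,2^bJ_r^a\}.$$
If $j\leq J_1$, the first bound gives $(P^jU)_i/U_i\leq\sum_{r\geq0}4^{rb}2^{-r(r-1)/2}$. Otherwise, choose $r_0$ with $J_{r_0}<j\leq J_{r_0+1}$. The second bound gives
$$\frac{(P^jU)_i}{U_i}\leq2^bj^a\Big(\sum_{r\leq r_0}2^{-a(r_0-r)}+\sum_{t\geq1}2^{at}2^{-t(t-1)/2}\Big).$$
Thus $P^jU\leq C_1(1+j)^aU$ for all $j\geq0$.

\emph{Interpolation.} Let $\X=[0,\ell]$, and let $\tau$ be uniform on $[\epsilon,1-2\epsilon]$ and independent of $g$. For $1\leq i\leq\ell$ and $u\in[0,1]$, define
$$f(i-1+u)=g(i-1)+(g(i)-g(i-1))\min\{1,(u-\tau)_+/\epsilon\}.$$
This map is Lipschitz, extends $g$, and is constant near each integer. Identify a nonnegative vector $h$ with the function that equals $h_i$ on $(i-1,i]$ and $h_1$ at zero. Integrating over $\tau$, we obtain
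$$Kh(x)\leq\frac1{1-3\epsilon}\,\E\int_{g(i-1)}^{g(i)}h(y)\,dy=\frac{(Ph)_i}{1-3\epsilon},\qquad x\in(i-1,i),$$
while $Kh=0$ at the integers. For small $\epsilon$, \eqref{latticeCD} therefore gives the required CD.

The spectral radius of $P$ is less than one, so $(1-3\epsilon)^{-j}P^jU\to0$ as $j\to\infty$, uniformly over small $\epsilon$. Decreasing $\epsilon$ to handle the finitely many remaining $j$, we get $K^jU\leq2C_1(1+j)^aU$ for all $j$.

\emph{The lower bound.} Start from $X_0=\ell$. The point $0$ is fixed, so $X_\infty=0$. We have $\E d_V(X_0,X_1)=V_\ell/J_\ell\leq D$ and $\PP(X_n=\ell)\geq1-n/J_\ell\geq1/2$. By \eqref{scales},
$$W_U(X_n,X_\infty)\geq U_1/2\geq c'J_0^{1-b}=c'J_\ell^{-\theta}\geq c\,n^{-\theta}\,\E d_V(X_0,X_1).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_converse}]
For each $e\in E$, Minkowski's inequality in $L^b(K(e,\cdot))$ gives
$$(KV)^{1/b}\leq\sum_{n\geq0}(K^{n+1}U)^{1/b}=V^{1/b}-U^{1/b}.$$
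For the second claim, multiply \eqref{root} by its consequence $(KV)^{1-1/b}\leq V^{1-1/b}$.
\end{proof}

\subsection{Proofs for Section \ref{sec_net}}
Let $\Psi z(t)=\sup_{u\leq t}(-z(u))_+$, applied coordinatewise. The regulator $L^x$ is the unique solution of
\begin{equation}\label{fixed}
L=\Psi(x+Z-Q^\top L),
\end{equation}
and it is the limit of the iterates of \eqref{fixed} started from zero; see \citet{HR} and Chapter 7 of \citet{CY}. We use two standard consequences.

First, $L^x$ is \emph{minimal}. If $L'$ is nonnegative and nondecreasing with $x+Z+RL'\geq0$, then $L'\geq\Psi(x+Z-Q^\top L')$. So $L'$ dominates every iterate, and $L'\geq L^x$.

Second, the network is \emph{monotone} \citep{KW}: $x\leq y$ implies $L^x\geq L^y$ and $X^x\leq X^y$. Indeed, in one dimension,
\begin{align*}
(z+\Psi z)(t)&=\max\Big\{z(t),\ \sup_{u\leq t}(z(t)-z(u))\Big\},\\
\Psi z(t)-\Psi z(t_0)&=\sup_{t_0\leq u\leq t}\big(z(t_0)-z(u)-(z+\Psi z)(t_0)\big)_+.
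\end{align*}
Adding a nonnegative nondecreasing function to $z$ therefore raises $z+\Psi z$ and lowers both $\Psi z$ and its increments. By induction along the iterates, $L^x-L^y$ is nonnegative and nondecreasing. The first formula then gives $X^x\leq X^y$.

Put $B=R^{-1}=\sum_n(Q^\top)^n$, $q=1-\beta/2$ and $\omega=\sum_nq^{-n}Q^n\one$. Then $B\geq I$ entrywise, and \eqref{BCcond} gives
\begin{equation}\label{weights}
B\one\leq\frac\kappa\beta\one,\qquad\omega\geq\one,\qquad Q\omega\leq q\omega,\qquad B^\top\omega\leq\frac2\beta\omega,\qquad\one^\top\omega\leq\frac{2\kappa N}\beta.
\end{equation}

We apply Theorem \ref{thm_main} to the skeleton $f(x)=X^x(s)$. Let $E$ consist of the pairs $(y-re_j,y)$ of points of $\R_+^N$ with $r>0$. The images of the two endpoints are ordered, and we join them by raising coordinates $1,\dots,N$ in turn. For $a:\R_+^N\to(0,\infty)^N$, let $[a]$ be the function on $E$ with value $ra_j(y)$ at $(y-re_j,y)$. We take $U=[\omega]$, so that
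$$d_U(x,y)=\sum_j\omega_j|x_j-y_j|\geq\|x-y\|_1.$$
Assumption \ref{ass} then holds for every $V=[a]$.

\begin{lemma}\label{lem_net}
Let $a$ be measurable and nondecreasing, with $Qa\leq a$. For an edge $e=(y-re_j,y)$, let $H=\{L_j^y(s)>0\}$. Then
$$K[a](e)\leq r\,\E\big[a_j(f(y))1_{H^c}+(Qa)_j(f(y))1_H\big].$$
In particular, $KU\leq U$.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lem_net}]
Let $x=y-re_j$ and $\Delta=L^x(s)-L^y(s)\geq0$. On $H$, the positive part in the $j$-th coordinate of \eqref{fixed} for $L^y(s)$ can be dropped. Since $L^x\geq L^y$, it follows that $\Delta_j\geq r$ on $H$.

Every vertex of the chosen path lies below $f(y)$, and $f(y)-f(x)=re_j-R\Delta$. With $a$ evaluated at $f(y)$, the sum of $[a]$ along the path is thus at most
$$a^\top(re_j-R\Delta)=ra_j-\Delta^\top(a-Qa)\leq ra_j-r(a-Qa)_j1_H.\qedhere$$
\end{proof}

It suffices to prove the two bounds at multiples of $s$. Indeed, suppose that the skeleton has a unique stationary law $\pi$. Running the network from $\pi$ for an integer time, or for any time in the Brownian case, gives another stationary law of the skeleton. So $\pi$ is the unique stationary law of the network. The proof of Lemma \ref{lem_net} with $a=\omega$ shows that the flow over any time interval is $d_U$-non-expansive. Hence $W_U(X^x(t),X_\infty)$ is nonincreasing along these times.

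\begin{proof}[Proof of Proposition \ref{prop_heavy}]
Let $Z^*_i(t)=\sup_{u\leq t}|\bar Z_i(u)|$, $\Xi=2BZ^*(s)$ and $M=\delta s$. The path $L'(t)=-tB\mu+BZ^*(t)$ is nonnegative and nondecreasing, and $y+Z+RL'\geq0$. Since $Bf(y)=By+BZ(s)+L^y(s)$, minimality and \eqref{BCcond} give
\begin{equation}\label{onestep}
Bf(y)\leq By+\Xi,\qquad(Bf(y))_j\leq(By)_j+\Xi_j-M\quad\text{on }H^c.
\end{equation}

For $z\in\R^N$, define the seminorms
$$|z|_j=\Big(\frac1{\omega_j}\sum_kQ_{jk}\omega_k|z_k|^b\Big)^{1/b}.$$
By \eqref{weights}, $|z|_j\leq q^{1/b}\|z\|_\infty$, and $q^{1/b}\leq1-\beta/(2b)$. For $u\in\R_+^N$, the contraction principle therefore gives a unique solution $A(u)$ of
$$A_j(u)=u_j+|A(u)|_j,\qquad1\leq j\leq N.$$
Iterating from zero shows that $A$ is continuous, nondecreasing and subadditive, and that $u\leq A(u)\leq(2b/\beta)\|u\|_\infty\one$.

Let $\Upsilon=A(\Xi)$. Minkowski's inequality in $L^{(b+1)/b}$ bounds the $L^{b+1}$ norm of $|\Upsilon|_j$ by $q^{1/b}\max_k\|\Upsilon_k\|_{L^{b+1}}$, which is finite. By \eqref{moment} and the choice of $s$,
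\begin{equation}\label{noise}
\max_j\|\Upsilon_j\|_{L^{b+1}}\leq\frac{2b}\beta\max_j\|\Xi_j\|_{L^{b+1}}\leq\frac{4b\kappa\sigma\sqrt s}{\beta^2}\leq\frac M2.
\end{equation}

Now set
$$\Theta(y)=A(M\one+By),\qquad a_j=\omega_j(2\Theta_j/M)^b,\qquad V=[a].$$
Then $(Qa)_j=\omega_j(2|\Theta|_j/M)^b\leq a_j$, so Lemma \ref{lem_net} applies. Write $\Theta=\Theta(y)$ and $\Theta'=\Theta(f(y))$. The first part of \eqref{onestep} gives $\Theta'\leq\Theta+\Upsilon$, and hence
$$|\Theta'|_j\leq|\Theta|_j+|\Upsilon|_j=\Theta_j-M+\Upsilon_j-\big((By)_j+\Xi_j\big).$$
In particular, $|\Theta'|_j\leq\Theta_j-M+\Upsilon_j$. On $H^c$, the second part of \eqref{onestep} gives
$$\Theta'_j=M+(Bf(y))_j+|\Theta'|_j\leq\Theta_j-M+\Upsilon_j.$$
Both cases in Lemma \ref{lem_net} thus obey the same bound. Using $\Theta_j\geq M$ and \eqref{noise},
$$KV(e)^{1/b}\leq(r\omega_j)^{1/b}\frac2M\|\Theta_j-M+\Upsilon_j\|_{L^b}\leq(r\omega_j)^{1/b}\Big(\frac{2\Theta_j}M-1\Big)=V(e)^{1/b}-U(e)^{1/b}.$$
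By Proposition \ref{prop_converse}, the CD of order $b$ holds.

Finally, $f(0)\leq Bf(0)\leq\Upsilon$ and $\Theta(f(0))\leq(2b/\beta)M\one+\Upsilon$. H\"older's inequality, \eqref{weights} and \eqref{noise} give
$$\E d_V(0,f(0))\leq\sum_j\omega_j\,\E\,\Upsilon_j\Big(\frac{4b}\beta+\frac{2\Upsilon_j}M\Big)^b\leq\frac{2\kappa N}\beta\cdot\frac M2\Big(\frac{5b}\beta\Big)^b.$$
The result follows from Corollary \ref{cor_poly} i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_rbm}]
Let $\xi(t)=\bar Z(t)-\nu t\one$, $\eta_i=\sup_{u\leq s}(\xi_i(s)-\xi_i(u))$ and $\epsilon=\beta/12$. The choice of $s$ and the exponential law of the supremum of a Brownian motion with negative drift give
\begin{equation}\label{brownian}
\E e^{\alpha\xi_i(s)}\leq\epsilon,\qquad\PP(\eta_i>u)\leq e^{-2\alpha u},\qquad\E e^{\alpha\eta_i}\leq2,\qquad\E\eta_ie^{\alpha\eta_i}\leq2/\alpha.
\end{equation}
Also, $B(\mu+\nu\one)\leq0$ by \eqref{BCcond} and \eqref{weights}.

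Call $z\in\R_+^N$ a \emph{majorant} of $y$ if $Bz\geq By$. For such a $z$, the path
$$L'(t)=B(z-y)-tB(\mu+\nu\one)+B\Psi(z+\xi)(t)$$
is nonnegative and nondecreasing, and $y+Z+RL'=z+\xi+\Psi(z+\xi)\geq0$. By minimality, the vector $Y$ with coordinates
$$Y_i=\max(z_i+\xi_i(s),\eta_i)\leq z_i+\eta_i$$
is a majorant of $f(y)$.

Let $p_{ji}=B_{ji}/(B\one)_j$, and define
$$g_j(y)=\inf\Big\{\sum_ip_{ji}e^{\alpha z_i}:\ z\text{ is a majorant of }y\Big\}.$$
This function is nondecreasing, and $1\leq g_j(y)\leq e^{\alpha\|y\|_\infty}$. It is upper semicontinuous, because adding a positive multiple of $\one$ to a majorant of $y$ produces a majorant of all nearby points. By \eqref{brownian},
\begin{equation}\label{gdrift}
\E g_j(f(y))\leq\epsilon g_j(y)+2.
\end{equation}
On $H^c$, we have $0\leq(Bf(y))_j=(By+BZ(s))_j\leq(B(z+\xi(s)))_j$. Jensen's inequality then gives $\sum_ip_{ji}e^{\alpha(z_i+\xi_i(s))}\geq1$. Markov's inequality and an infimum over $z$ yield
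\begin{equation}\label{nohit}
\PP(H^c)\leq\epsilon g_j(y).
\end{equation}

Let $\Gamma=B^\top(\omega_kg_k)_{k\leq N}$, $a=(16/\beta^2)\omega+\Gamma$ and $V=[a]$. The constant term is a directional version of the large $M$ device of \citet{QBG}. Since $B^\top=(I-Q)^{-1}$, we have $a-Qa\geq(8/\beta)\omega$ and $\Gamma_j\geq\omega_jg_j$. Lemma \ref{lem_net}, \eqref{weights}, \eqref{gdrift} and \eqref{nohit} give
\begin{align*}
\frac{KV(e)}r&\leq\frac{16}{\beta^2}\omega_j+\epsilon\Gamma_j(y)+\frac4\beta\omega_j-\frac8\beta\omega_j\big(1-\epsilon g_j(y)\big)\\
&\leq\Big(1-\frac\beta4\Big)\frac{16}{\beta^2}\omega_j+\frac{9\epsilon}\beta\Gamma_j(y)\leq\Big(1-\frac\beta4\Big)a_j(y),
\end{align*}
because $9\epsilon/\beta=3/4$. As $(\beta/8)V\geq U$, it follows that $KV\leq(1-\beta/8)(V-U)$.

To apply \eqref{geometric}, we bound the first step. A path through the origin gives
$$d_V(x,f(x))\leq x^\top a(x)+f(x)^\top a(f(x)).$$
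Take $z=y=x$, and let $C_x=(\|x\|_\infty+1/\alpha)e^{\alpha\|x\|_\infty}$. By \eqref{brownian}, for all $i$ and $l$,
$$\E Y_le^{\alpha Y_i}\leq\E Y_le^{\alpha Y_l}+\E Y_ie^{\alpha Y_i}\leq4C_x.$$
Moreover, $f(x)\leq Bf(x)\leq BY$ and $g_k(f(x))\leq\sum_ip_{ki}e^{\alpha Y_i}$. Hence, for all $j$ and $k$,
$$x_jg_k(x)+\E\big[f(x)_j\,g_k(f(x))\big]\leq5(\kappa/\beta)C_x.$$
Using $g_k\geq1$ and \eqref{weights}, we conclude that
$$\E d_V(x,f(x))\leq\frac{5\kappa}\beta C_x\Big(\frac{16}{\beta^2}+\frac2\beta\Big)\frac{2\kappa N}\beta\leq\frac{180\kappa^2}{\beta^4}NC_x.$$
The upper bound now follows from \eqref{geometric}.

For the last claim, take $Q=0$, $x=0$, and coordinates with drift $-1$ and variance $1$. Then $X_i^0(t)$ has the law of $M_t=\sup_{u\leq t}Z_1(u)$, so $W_1(X^0(t),X_\infty)\geq N\,\E(M_\infty-M_t)$. For $t\geq1$,
$$\E(M_\infty-M_t)\geq\PP(M_\infty>6t+1)-\PP(M_t>6t)\geq e^{-12t-2}-e^{-18t}\geq e^{-12t-3}.$$
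The relaxation time is therefore at least $(\log N)/12-O(1)$.
\end{proof}

\end{document}
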